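# Adiabatic thermoelasticity without convexity: local energy conservation, weak–strong uniqueness and nearly atomic solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koumatos, Tzavaras and Vikelis constructed energy-conserving measure-valued solutions of adiabatic thermoelasticity for energies of quadratic growth that are uniformly convex in the deformation gradient. We give a variational scheme that needs no convexity and allows any growth exponent $p>1$. For $p\le2$ its limits conserve energy locally. Under strong quasiconvexity in the deformation gradient alone, we prove weak–strong uniqueness, convergence of the scheme to classical solutions and, for $p\le 2$, finite speed of propagation. We also construct solutions whose oscillations and concentrations are arbitrarily small, uniformly in time.

## 1. Introduction

Let $\Omega=\mathbb R^d/\mathbb Z^d$ and $Q=(0,T)\times\Omega$. The state is $U=(v,F,\eta)\in\mathbb R^d\times\mathbb R^{d\times d}\times[0,\infty)$, with $v=\partial_ty$ and $F=\nabla y$. Given an internal energy $e(F,\eta)$, put $S=\partial_Fe$, $\theta=\partial_\eta e$ and $I=\frac12|v|^2+e$. We study
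$$
\partial_tF=\nabla v,\qquad \partial_tv=\operatorname{div}S,\qquad \partial_tI=\operatorname{div}(S^Tv)+r,\qquad \partial_t\eta\ge r/\theta .
$$

### Previous results

The best existence theorem with energy conservation that we know of is [KTV, Theorem 1]. It assumes that $e$ has quadratic growth and is uniformly convex in $F$, that $S$ and $\theta$ grow at most linearly, that $\theta\ge\theta_0>0$, and that $r\ge0$. It gives a measure-valued solution satisfying the entropy inequality and the *space-integrated* energy identity. The authors leave open the polyconvex and quasiconvex cases, because their entropy correction needs a pointwise nonnegative Bregman remainder. They also leave open convergence to smooth solutions.

For polyconvex energies, the scheme of [CGT20] converges to smooth solutions but gives only an energy inequality. Weak–strong uniqueness is known for polyconvex energies [CGT19] and for energies that are strongly quasiconvex jointly in $(F,\eta)$ [GKV]. Both settings require strict convexity in $\eta$. Young measure solutions for nonconvex *isothermal* elastodynamics are constructed in [Ri]. For the Euler system with convex energy, solutions with arbitrarily small energy defect are constructed in [FLY].

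### What is new

1. **Existence without convexity** (Theorem 1). We allow all growth exponents $p>1$. For $r\ge0$ we need no upper bound and no positive lower bound on $\theta$. If $\theta\ge\theta_0$, then $r$ may change sign.
2. **Stronger balance laws** (Theorem 1). The solutions satisfy a renormalized entropy inequality. For $p\le2$, which includes the setting of [KTV], they satisfy the *local* energy equation.
3. **Uniqueness without convexity in $\eta$** (Theorem 2). Strong quasiconvexity in $F$ gives weak–strong uniqueness and convergence of the scheme. For $p\le2$, uniqueness is local in cones.
4. **Arbitrarily small defects** (Theorem 3). For strongly quasiconvex energies with $p\ge2$, under the further hypotheses stated there, all finite-energy data admit solutions arbitrarily close to a Dirac mass.

We do not prove existence of weak solutions.

The splitting into a mechanical step and an entropy correction is from [KTV]. Our mechanical step uses the majorization–minimization idea from optimization, and acts as an artificial viscosity in the spirit of von Neumann and Richtmyer. We also use relative entropy [Da], renormalized entropies [Ha, BF], a weighted form of the Gårding inequality of [KS], and the restarting idea of [FLY].

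## 2. Results

### Hypotheses

Let $1<p,q<\infty$, with conjugate exponents $p',q'$. Throughout, $e\in C^1(\mathbb R^{d\times d}\times[0,\infty))$ and, after adding a constant,
$$
e\ge c_0(1+|F|^p+\eta^q),\qquad |S|\le C_0\,e^{1/p'},\qquad \theta>0\ \text{ for }\eta>0. \tag{E}
$$
Then $e^{1/p}$ is Lipschitz in $F$, so
$$
e(F+A,\eta)\le C\big(e(F,\eta)+|A|^p\big). \tag{1}
$$
The data $U^0=(v^0,F^0,\eta^0)$ satisfy $F^0=\nabla y^0$ with $y^0\in W^{1,p}(\Omega)$, and $I(U^0)\in L^1(\Omega)$. The heat supply $r\in L^1(Q)$ satisfies one of the following:

- **(R1)** $r\ge0$;
- **(R2)** $\theta\ge\theta_0>0$ everywhere, and $\int_0^Tr^-(t,x)\,dt\le\theta_0\eta^0(x)$ a.e., where $r^-=\max(-r,0)$.

We set $\mathcal E(t)=\int_\Omega I(U^0)+\int_0^t\!\int_\Omega r$, and $r/\theta=0$ where $r=0$. Some statements also assume
$$
\theta\le Ce^{1/q'}. \tag{$\Theta$}
$$

Let $V(A)=|A|^2(1+|A|)^{p-2}$. We call $e$ *quasiconvex at $(F,\eta)$ with constant $\kappa\ge0$* if
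$$
\int_{(0,1)^d}\big[e(F+\nabla\phi,\eta)-e(F,\eta)\big]\ge\kappa\int_{(0,1)^d}V(\nabla\phi)\qquad\text{for all }\phi\in W_0^{1,p}((0,1)^d;\mathbb R^d).
$$
If $\kappa>0$ we say *strongly quasiconvex*. The entropy is not varied in this condition.

### Solutions

Bars denote averages with respect to the Young measure, for example $\bar S=\langle\nu,S\rangle$.

**Definition.** A *solution* consists of a Young measure $(\nu_{t,x})$ and a weak-$*$ measurable family of measures $\gamma_t\ge0$ on $\Omega$ with the following properties. Here $y(t)=y^0+\int_0^t\bar v$ and $\mu_t=\langle\nu_{t,x},I\rangle dx+\gamma_t$.

- **(S1)** $\nu$ is generated by a sequence $U_k=(v_k,\nabla y_k,\eta_k)$ such that $I(U_k)$ is bounded in $L^\infty(0,T;L^1)$, $y_k\to y$ in $L^p(Q)$, and $I(U_k)\overset*\rightharpoonup\mu_t\,dt$ as measures on $[0,T]\times\Omega$. In particular $\bar F=\nabla y$.
- **(S2)** $\partial_t\bar v=\operatorname{div}\bar S$ weakly, with initial value $v^0$.
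- **(S3)** $\mu_t(\Omega)=\mathcal E(t)$ for a.e. $t$.
- **(S4)** $r\langle\nu,1/\theta\rangle\in L^1(Q)$, and
$$
\int_\Omega b(0,x,\eta^0)+\int_Q\Big\langle\nu,\ \partial_tb+\frac r\theta\,\partial_\eta b\Big\rangle\le0
$$
for every $C^1$ function $b(t,x,\eta)$ that vanishes for $t$ near $T$, is concave in $\eta$, and satisfies $0\le\partial_\eta b\le C$ and $|\partial_tb|\le C(1+\eta)$.

The solution is *kinematic* if one can take $v_k=\partial_ty_k$ in (S1). For $p\le2$, it is *locally conservative* if in addition:

- **(S5)** there are vector measures $\xi_t$ with $|\xi_t|\le C_1\gamma_t$ such that
$$
\partial_t\mu=\operatorname{div}\big(\langle\nu,S^Tv\rangle+\xi\big)+r
$$
weakly, with initial value $I(U^0)$.

Taking $b=\zeta(t,x)\eta$ in (S4) gives the usual entropy inequality. For $p=q=2$, a kinematic solution is therefore a dissipative measure-valued solution in the sense of [KTV, Definition 1].

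### Main theorems

**Theorem 1 (existence).** Assume (E), and (R1) or (R2). The scheme of Section 4 is uniquely solvable for every time step $h$ and conserves energy exactly. Every sequence $h\to0$ has a subsequence that generates a solution. Moreover:

(a) If $p\le2$, this solution is locally conservative, with $C_1$ depending only on $e$. If $p<2$, then $\xi=0$.

(b) If $(\Theta)$ holds, it is kinematic.

(c) If $r\ge0$ and $e$ is quasiconvex at every point, then
$$
\operatorname*{ess\,lim}_{t\downarrow0}\int_\Omega\big\langle\nu_{t,x},|v-v^0|^2+|\eta-\eta^0|^q\big\rangle dx=0 .
$$
If moreover $e$ is strongly quasiconvex at every point, then $\int_\Omega\langle\nu_{t,x},|F-F^0|^p\rangle dx+\gamma_t(\Omega)$ also has essential limit $0$.

The hypotheses of [KTV] imply (E), (R1), $(\Theta)$ and strong quasiconvexity, with $p=q=2$. So all of (a)–(c) hold in their setting. Condition (E) also covers the polyconvex energies of [CGT20]. It covers the quasiconvex energies of $(p,q)$-growth in [GKV] as well, since their stress bound follows from separate convexity.

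**Theorem 2 (uniqueness).** Assume (E), (R1) or (R2), and
$$
\theta(F,\eta)=o(|F|^p)\quad\text{as }|F|\to\infty,\ \text{ uniformly for bounded }\eta, \tag{2}
$$
which is weaker than $(\Theta)$. Let $U_*=(v_*,F_*,\eta_*)=(\partial_ty_*,\nabla y_*,\eta_*)$ be Lipschitz on $[0,T]\times\Omega$ and satisfy $\partial_tv_*=\operatorname{div}S_*$ and $\theta_*\partial_t\eta_*=r$. Let $\mathcal K$ be the range of $(F_*,\eta_*)$. Suppose that $e$ is $C^3$ near $\mathcal K$, that $\theta>0$ on $\mathcal K$, and that $e$ is quasiconvex with a fixed constant $\kappa>0$ at each point of $\mathcal K$.

(a) Every solution with the initial data of $U_*$ has $\nu=\delta_{U_*}$ and $\gamma=0$.

(b) For these data the scheme converges to $U_*$ strongly in $L^2(Q)\times L^p(Q)\times L^q(Q)$.

(c) Let $p\le2$. There is a speed $s=s(e,U_*,C_1)$ with the following property. If the data $(y^0,v^0,\eta^0)$ of a locally conservative solution agree with those of $U_*$ on a ball $B(x_0,R_0)$, then $\nu=\delta_{U_*}$ and $\gamma=0$ in the cone $\{\operatorname{dist}(x,x_0)<R_0-st\}$.

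**Theorem 3 (nearly atomic solutions).** Assume (E), $(\Theta)$, $p\ge2$, $r\ge0$, and that $e$ is strongly quasiconvex at every point. Assume also one of:

(i) $r=0$;

(ii) $(y,\eta)\mapsto\int_\Omega e(\nabla y,\eta)$ is weakly sequentially lower semicontinuous on $W^{1,p}\times\{\eta\in L^q:\eta\ge0\}$.

Then for all data and every $\varepsilon>0$ there is a kinematic solution that satisfies the conclusions of Theorem 1(c) and
$$
\int_\Omega\big\langle\nu_{t,x},|v-\bar v|^2+|F-\bar F|^p+|\eta-\bar\eta|^q\big\rangle dx+\gamma_t(\Omega)\le\varepsilon\quad\text{for a.e. }t\in(0,T). \tag{3}
$$

Case (i) covers every energy in [KTV]. Condition (ii) holds if $e$ is convex, or if $p>d$ and $e$ is a convex function of $\eta$ and the minors of $F$. We do not claim (S5) for the solutions of Theorem 3.

**Remark (renormalization is needed).** Theorem 2(a) fails in the solution class of [KTV], even under their hypotheses. Take $e=\frac12|F|^2+g(\eta)$, where $g$ is smooth, $g'\ge1$, and $g$ is quadratic for large $\eta$ and strictly concave near $1$. Take $r=0$, $U^0=(0,0,1)$ and $T$ small. Put
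$$
\eta_\pm(t)=g^{-1}(g(1)\pm t),\qquad \nu_{t,x}=\tfrac12\delta_{(0,0,\eta_+(t))}+\tfrac12\delta_{(0,0,\eta_-(t))}.
$$
This measure is generated by fine stripes and conserves energy. Its mean entropy strictly increases, because $g^{-1}$ is strictly convex near $g(1)$. It therefore satisfies [KTV, Definition 1], but differs from the constant classical solution.

## 3. Facts about Young measures

We use the following standard facts [P]. Let $U_k$ generate $\nu$, and let $f$ be a Carathéodory integrand.

- **(Y1)** If $f\ge0$, then $\liminf\int f(\cdot,U_k)\ge\int\langle\nu,f\rangle$. If moreover $\int f(\cdot,U_k)\to\int\langle\nu,f\rangle<\infty$, then $f(\cdot,U_k)$ is equi-integrable.
- **(Y2)** If $f(\cdot,U_k)$ is equi-integrable, it converges weakly in $L^1$ to $\langle\nu,f\rangle$.
- **(Y3)** If $U_k-U_k'\to0$ in measure, then $(U_k,U_k')$ generates the image of $\nu$ under $U\mapsto(U,U)$.

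We also use the localization theorem of Kinderlehrer and Pedregal [KP]. Let gradients bounded in $L^p(\Omega)$ generate $(\pi_x)$, with barycentre $F(x)$. Then for a.e. $x$ there are $\phi_i\in W^{1,p}_0((0,1)^d)$ with $\int f(F(x)+\nabla\phi_i)\to\langle\pi_x,f\rangle$ for all continuous $f$ of $p$-growth. Hence, if $e$ is quasiconvex at $(F(x),\eta)$ with constant $\kappa$,
$$
\langle\pi_x,e(\cdot,\eta)\rangle\ge e(F(x),\eta)+\kappa\langle\pi_x,V(\cdot-F(x))\rangle. \tag{4}
$$

## 4. Proof of Theorem 1

### 4.1 A convex majorant

For $\sigma\ge0$ define
$$
m(\sigma;F,\eta)=\sigma^{p-1}+\max_{|B|\le\sigma}|S(F+B,\eta)-S(F,\eta)|.
$$
This function is jointly continuous, increasing in $\sigma$, and zero at $\sigma=0$. By (E) and (1), $m\le C(e(F,\eta)^{1/p'}+\sigma^{p-1})$. Thus
$$
\Psi(A;F,\eta)=e(F,\eta)+S(F,\eta):A+\int_0^{|A|}m(\sigma;F,\eta)\,d\sigma
$$
is convex and $C^1$ in $A$. Its gradient is
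$$
\Sigma(A;F,\eta)=S(F,\eta)+m(|A|;F,\eta)\frac A{|A|}.
$$
The map $\Sigma$ is jointly continuous and equals $S(F,\eta)$ at $A=0$. It satisfies
$$
|\Sigma|\le C\big(e(F,\eta)+|A|^p\big)^{1/p'}. \tag{5}
$$
By the definition of $m$, we have $e(F+A,\eta)-e(F,\eta)-S(F,\eta):A\le|A|\,\big(m(|A|)-|A|^{p-1}\big)$. This gives the pointwise inequality that replaces convexity:
$$
\Sigma(A;F,\eta):A-\big[e(F+A,\eta)-e(F,\eta)\big]\ge|A|^p. \tag{6}
$$

### 4.2 The scheme

Let $h=T/J$, $t_j=jh$ and $r^j=h^{-1}\int_{t_{j-1}}^{t_j}r\,dt$. Suppose $U^{j-1}$ has finite energy.

**Mechanical step.** Let $v^j$ minimize
$$
\int_\Omega\tfrac12|w-v^{j-1}|^2+\Psi(h\nabla w;F^{j-1},\eta^{j-1})
$$
over $w\in\mathcal X=L^2\cap W^{1,p}$. This functional is strictly convex. It is finite, continuous and Gateaux differentiable by (5). It is coercive because $m\ge\sigma^{p-1}$ and $S(F^{j-1},\eta^{j-1})\in L^{p'}$. So $v^j$ exists and is unique. Put
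$$
y^j=y^{j-1}+hv^j,\quad F^j=\nabla y^j,\quad A^j=F^j-F^{j-1},\quad\Sigma^j=\Sigma(A^j;F^{j-1},\eta^{j-1}).
$$
The Euler–Lagrange equation is
$$
\int_\Omega(v^j-v^{j-1})\cdot w+h\,\Sigma^j:\nabla w=0\qquad(w\in\mathcal X). \tag{7}
$$
Define
$$
D^j=\tfrac12|v^j-v^{j-1}|^2+\Sigma^j:A^j-e(F^j,\eta^{j-1})+e(F^{j-1},\eta^{j-1}).
$$
By (1) and (5), $D^j\in L^1$. By (6),
$$
D^j\ge\tfrac12|v^j-v^{j-1}|^2+|A^j|^p. \tag{8}
$$

**Thermal step.** Define $\eta^j\ge0$ pointwise by
$$
e(F^j,\eta^j)=e(F^j,\eta^{j-1})+D^j+hr^j. \tag{9}
$$
The function $e(F^j,\cdot)$ is continuous, strictly increasing and unbounded. Under (R1) there is therefore a unique measurable solution, and $\eta^j\ge\eta^{j-1}$.

Under (R2), put $a^j=\theta_0^{-1}\int_{t_{j-1}}^{t_j}r^-dt$, so that $\sum_ja^j\le\eta^0$. Inductively, $\eta^{j-1}\ge\eta^0-\sum_{i<j}a^i\ge a^j$. The right side of (9) is at least
$$
e(F^j,\eta^{j-1})-\theta_0a^j\ge e(F^j,\eta^{j-1}-a^j).
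$$
So (9) is again uniquely solvable, and $\eta^j\ge\eta^{j-1}-a^j$.

In both cases $U^j$ has finite energy, and
$$
\sum_{j=1}^J|\eta^j-\eta^{j-1}|\le\eta^J+\eta^0. \tag{10}
$$

**Energy.** By (9),
$$
I(U^j)-I(U^{j-1})=v^j\cdot(v^j-v^{j-1})+h\Sigma^j:\nabla v^j+hr^j .
$$
Testing (7) with $w=\zeta v^j$, where $\zeta\in C^1(\Omega)$, gives
$$
I(U^j)-I(U^{j-1})=h\operatorname{div}\big((\Sigma^j)^Tv^j\big)+hr^j. \tag{11}
$$
In particular $\int_\Omega I(U^j)=\mathcal E(t_j)\le C$. From (5) and (E),
$$
|\Sigma^j|\le C\big(I(U^j)+I(U^{j-1})\big)^{1/p'}. \tag{12}
$$

### 4.3 Passage to the limit

A subscript $h$ denotes the function equal to the $j$-th value on $(t_{j-1},t_j]$. On that interval we also set $U_h^-=U^{j-1}$. By (10),
$$
\|\eta_h-\eta_h^-\|_{L^q(Q)}^q\le h\int_\Omega(\eta^J+\eta^0)^q\le Ch. \tag{13}
$$
The states $U_h,U_h^-$ are bounded in $L^1(Q)$, and $e$ is uniformly continuous on bounded sets. Therefore
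$$
D_h=e(F_h,\eta_h)-e(F_h,\eta_h^-)-hr_h\to0\quad\text{in measure.}
$$
By (8) and (13), $U_h-U_h^-\to0$ in measure.

Pass to a subsequence along which $U_h$ generates $\nu$ and $I(U_h)\overset*\rightharpoonup\mu_t\,dt$. By (Y1), $\gamma_t:=\mu_t-\langle\nu,I\rangle dx\ge0$. Continuity of $\mathcal E$ gives (S3).

For every $t$ we have $y_h(t)-y^0=\int_0^tv_h+O(h)\rightharpoonup\int_0^t\bar v$ in $L^2$. Also $y_h(t)$ is uniformly bounded in $W^{1,p}$. By Rellich's theorem $y_h(t)\to y(t)$ in $L^p(\Omega)$, and hence $y_h\to y$ in $L^p(Q)$. This proves (S1).

By (12), (Y2), (Y3) and the continuity of $\Sigma$, we have $\Sigma_h\rightharpoonup\bar S$. For any sequence $z^j$ and any $\zeta\in C^1$ vanishing for $t\ge T-h$,
$$
\int_Q\frac{z_h-z_h^-}h\,\zeta=-\int_Qz_h\frac{\zeta(t+h)-\zeta(t)}h-\frac1h\int_0^h\!\!\int_\Omega z^0\zeta. \tag{14}
$$
Applying this to (7) gives (S2).

For (S4), let $H_h$ be the piecewise affine interpolant of the $\eta^j$. Put
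$$
\vartheta^j=\int_0^1\theta\big(F^j,\eta^{j-1}+\sigma(\eta^j-\eta^{j-1})\big)d\sigma .
$$
By (8) and (9), $\vartheta_h\partial_tH_h\ge r_h$. Hence
$$
\partial_tH_h\ge\frac{r_h}{\vartheta_h+\delta}. \tag{15}
$$
Here $\delta>0$ is arbitrary under (R1), where $\partial_tH_h\ge0$, and $\delta=0$ under (R2). For $b$ as in (S4), the chain rule gives
$$
\int_\Omega b(0,x,\eta^0)+\int_Q\Big[\partial_tb(t,x,H_h)+\frac{r_h\,\partial_\eta b(t,x,H_h)}{\vartheta_h+\delta}\Big]\le0 .
$$
Now $r_h\to r$ in $L^1$, while $H_h-\eta_h\to0$ and $\vartheta_h-\theta(F_h,\eta_h)\to0$ in measure. The factor multiplying $r_h$ is bounded, and $\partial_tb(t,x,H_h)$ is equi-integrable. In the limit we obtain the inequality in (S4) with $\theta+\delta$ in place of $\theta$. Under (R2) this proves (S4).

Under (R1), integrating (15) and passing to the limit also gives $\int_Qr\langle\nu,(\theta+\delta)^{-1}\rangle\le C$, uniformly in $\delta$. Monotone convergence as $\delta\downarrow0$ proves (S4).

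### 4.4 Proof of (a)–(c)

**(a)** Write $\Sigma_h^Tv_h=f(U_h,U_h^-)$. The function $f$ is continuous, and $f(U,U)=S^Tv$. As in (12),
$$
|f(U,U')|\le C\big(I(U)+I(U')\big)^{1/2+1/p'}.
$$
For $p\le2$ the exponent is at most $1$. Since $I\ge c_0$, we get $|f|\le C'(I(U)+I(U'))$. After a further extraction, write the weak-$*$ limit of $f(U_h,U_h^-)$ as $\langle\nu,S^Tv\rangle+\xi$.

The time-shifted energies $I(U_h^-)$ also converge to $\mu$. For each unit vector $a$, apply (Y1) and (Y3) to the nonnegative function $C'(I(U)+I(U'))-a\cdot f$, multiplied by nonnegative test functions. This gives $a\cdot\xi\le2C'\gamma$, and so $|\xi_t|\le2C'\gamma_t$.

If $p<2$, the exponent is less than $1$. The flux is then equi-integrable and $\xi=0$. Finally, (11) and (14) give (S5).

**(b)** By (9), (1) and $(\Theta)$,
$$
D_h\le h|r_h|+C\big(I(U_h)+I(U_h^-)\big)^{1/q'}|\eta_h-\eta_h^-|.
$$
So $D_h\to0$ in $L^1(Q)$ by (13), and $A_h\to0$ in $L^p(Q)$ by (8).

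Let $Y_h$ be the piecewise affine interpolant of the $y^j$, and let $\tilde U_h=(\partial_tY_h,\nabla Y_h,\eta_h)$. Then $\partial_tY_h=v_h$ and $|\nabla Y_h-F_h|\le|A_h|$. Hence
$$
|I(\tilde U_h)-I(U_h)|\le C\big(I(U_h)+|A_h|^p\big)^{1/p'}|A_h|.
$$
The right side is bounded in $L^\infty(0,T;L^1)$ and tends to $0$ in $L^1(Q)$. As above, $Y_h(t)\to y(t)$ in $L^p$ for every $t$, boundedly. So $\tilde U_h$ is a kinematic generating sequence.

**(c)** Take any $h_k\to0$ and $\tau_k\to0$, and consider the functions $U_k=U_{h_k}(\tau_k)$ on $\Omega$. We have $\|v^j-v^0\|_{\mathcal X^*}+\|y^j-y^0\|_{L^2}\le Ct_j$. Therefore $v_k\rightharpoonup v^0$ in $L^2$ and $F_k\rightharpoonup F^0$ in $L^p$. Also $\eta_k\ge\eta^0$ and $\int I(U_k)\to\mathcal E(0)$.

Let a subsequence generate $(\pi_x)$, which is carried by $\{\eta\ge\eta^0(x)\}$. By (Y1),
$$
\begin{aligned}
0\ge\int\langle\pi,I\rangle-\mathcal E(0)={}&\tfrac12\int\langle\pi,|v-v^0|^2\rangle+\int\big[\langle\pi,e(F,\eta^0)\rangle-e(F^0,\eta^0)\big]\\
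&+\int\langle\pi,e(F,\eta)-e(F,\eta^0)\rangle .
\end{aligned}
$$
All three terms are nonnegative, the second by (4). So all three vanish. It follows that $v_k\to v^0$ and $\eta_k\to\eta^0$ in measure, and by (Y1) that $I(U_k)$ is equi-integrable. In the strongly quasiconvex case, (4) also gives $F_k\to F^0$ in measure.

Let $f=|v-v^0|^2+|\eta-\eta^0|^q$. In the strongly quasiconvex case, add $|F-F^0|^p+|I(U)-I(U^0)|$ to $f$. By Vitali's theorem, $\int f(x,U_k)\to0$. The sequences were arbitrary, so
$$
\omega(\tau):=\sup_{h\le\tau,\ t\le\tau}\int_\Omega f(x,U_h(t))\to0\qquad(\tau\downarrow0).
$$
By (Y1), $\int_\Omega\langle\nu_t,f\rangle\le\omega(\tau)$ for a.e. $t<\tau$. Finally, (S3) gives
$$
\gamma_t(\Omega)\le\mathcal E(t)-\mathcal E(0)+\int_\Omega\langle\nu_t,|I-I(U^0)|\rangle .
$$
This proves (c). ∎

## 5. Proof of Theorem 2

At a point $(t,x)$, write $A=F-F_*$ and $\psi=\eta-\eta_*$. Define
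$$
W_{t,x}(A)=e(F_*+A,\eta_*)-e(F_*,\eta_*)-S_*:A,
$$
$$
N(U)=|v-v_*|^2+V(A)+\min(\psi^2,1)\,e(F,\eta).
$$
All constants below are uniform in $(t,x)$. From (E) and (1),
$$
N\ge c\min(|U-U_*|^2,1),\qquad N\le CI,\qquad I\le C(1+N). \tag{16}
$$
The function $V$ increases with $|A|$ and satisfies $V(\sigma A)\le\sigma^{\max(2,p)}V(A)$ for $\sigma\ge1$. Hence $V(A+B)\le C(V(A)+V(B))$.

### 5.1 Two coercivity lemmas

**Lemma 4 (weighted Gårding inequality).** There is $C$ with the following property. Let $\lambda\ge1$ be an integer, let $g\in C^\infty(\Omega)$ satisfy $|\nabla g|\le1$, and put $w=\exp(\lambda g)$. Then for all $t$ and all $\phi\in W^{1,p}(\Omega;\mathbb R^d)$,
$$
\int_\Omega wW_{t,x}(\nabla\phi)\ge\frac\kappa2\int_\Omega wV(\nabla\phi)-C\int_\Omega wV(\lambda\phi).
$$

*Proof.* The ratios $W_{t,x}(A)/V(A)$, $A\neq 0$, are uniformly bounded and equicontinuous in $(t,x)$. For small $A$ this follows from Taylor's formula. For $A$ in a compact set avoiding $0$ it follows from continuity. For large $A$, (1) gives the bound, while (E) and (2) give $W_{t,x}(A)-W_{t',x'}(A)=o(|A|^p)$ uniformly.

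Put $G_x=W_{t,x}-\kappa V$, so that $|G_x|\le CV$. Fix a small $\delta>0$. Partition $\Omega$ by a grid of cubes $O$ with side $1/(n\lambda)$ and centres $x_O$. If the integer $n=n(\delta)$ is large, then on each cube $w$ is within a factor $2$ of $w(x_O)$, and
$$
|w(x)G_x-w(x_O)G_{x_O}|\le\delta\,w(x)V .
$$
Choose $\chi\in W_0^{1,\infty}(O)$ with $0\le\chi\le1$ and $|\nabla\chi|\le C_\delta\lambda$, equal to $1$ outside a boundary layer $O_\delta$ of volume $\delta|O|$. Quasiconvexity gives $\int_OG_{x_O}(\nabla(\chi\phi))\ge0$. Since $\nabla(\chi\phi)=\nabla\phi$ outside $O_\delta$,
$$
\int_OG_{x_O}(\nabla\phi)\ge-C\int_{O_\delta}V(\nabla\phi)-C_\delta\int_OV(\lambda\phi).
$$
Multiply by $w(x_O)$ and sum over the cubes:
$$
\int_\Omega wG_x(\nabla\phi)\ge-\delta\int_\Omega wV(\nabla\phi)-C\int_{\bigcup O_\delta}wV(\nabla\phi)-C_\delta\int_\Omega wV(\lambda\phi).
$$
Now average over all translations of the grid. The middle integral averages to $\delta\int_\Omega wV(\nabla\phi)$. Its coefficient $C$ does not depend on $\delta$, so we may choose $(1+C)\delta\le\kappa/2$. ∎

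The next lemma removes the need for convexity in $\eta$.

**Lemma 5.** There are $K\ge1$ and $c>0$ such that $\beta(\psi)=K^{-1}(1-\exp(-K\psi))$ satisfies
$$
e(F,\eta)-e(F,\eta_*)-\theta_*\beta(\psi)+\tfrac\kappa4V(A)\ge c\min(\psi^2,1)\,e(F,\eta)
$$
for all $F$ and all $\eta\ge0$.

*Proof.* Put $X=e(F,\eta)-e(F,\eta_*)$, which has the sign of $\psi$. Call the left side $B$. Note that $\beta\le1/K$, and that $\beta\le0$ for $\psi\le0$. By (2), choose $L\ge1$ such that $|X|\le\frac\kappa8V(A)$ whenever $|A|\ge L$ and $\psi\le0$.

*Case 1: $|A|\ge L$.* For $K$ large we have $\theta_*/K\le\frac\kappa8V(A)$. For either sign of $\psi$ it follows that $B\ge X_++\frac\kappa8V(A)$. On the other hand, $e(F,\eta)\le X_++CV(A)$ by (1).

*Case 2: $|A|\le L$ and $\psi\le\delta$,* where $\delta\in(0,1]$ is chosen below and $K\ge1/\delta$. Here $(F,\eta)$ lies in a fixed compact set. On that set $|\theta(F,\eta)-\theta_*|\le C(|A|+|\psi|)$, because $\theta$ is bounded there and Lipschitz near $\mathcal K$. Integrating in $\eta$ and using Young's inequality gives
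$$
X\ge\theta_*\psi-\tfrac\kappa4V(A)-C'\psi^2,
$$
with $C'$ independent of $\delta$ and $K$. For $\psi\le\delta$ and $K\ge1/\delta$,
$$
\psi-\beta(\psi)=\int_0^\psi\big(1-\exp(-K\sigma)\big)\,d\sigma\ge\frac{\psi^2}{4\delta}.
$$
Fix $\delta$ so that $\min\theta_*\ge4\delta(C'+1)$. Then $B\ge\psi^2$. This suffices, since $e$ is bounded in this case.

*Case 3: $|A|\le L$ and $\psi>\delta$.* By strict monotonicity and compactness, $X\ge c_\delta>0$. Hence $e(F,\eta)\le CX$. For $K$ large, $B\ge X-\theta_*/K\ge X/2$. ∎

Define the relative energy
$$
R(U)=I(U)-I(U_*)-v_*\cdot(v-v_*)-S_*:A-\theta_*\beta(\psi).
$$
By Lemma 5,
$$
R\ge\tfrac12|v-v_*|^2+W_{t,x}(A)-\tfrac\kappa4V(A)+c\min(\psi^2,1)\,e .
$$
Let $U_k$ be the sequence in (S1), and let $w$ be as in Lemma 4. Then for a.e. $t$,
$$
\int_\Omega wR(U_k)\ge c\int_\Omega wN(U_k)-C\int_\Omega wV(\lambda(y_k-y_*)).
$$

We let $k\to\infty$ after multiplying by a nonnegative continuous function of $t$ and integrating. Put
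$$
\mathcal R_t=\langle\nu,R\rangle dx+\gamma_t,\qquad\mathcal N_t=\langle\nu,N\rangle dx+\gamma_t,\qquad u=y-y_*.
$$
Since $\psi\ge-\max\eta_*$, the function $\beta(\psi)$ is bounded. So $R-I$ grows at most linearly, and $R(U_k)\overset*\rightharpoonup\mathcal R$.

By (16), for each $M$ there is $M'$ with $N\ge\min(N,M)+c(I-M')_+$, where $c$ does not depend on $M$. The weak-$*$ limit of $(I(U_k)-M')_+$ is at least $\gamma$. Letting $k\to\infty$ and then $M\to\infty$ gives, for a.e. $t$,
$$
\int w\,d\mathcal R_t\ge c_1\int w\,d\mathcal N_t-C\int_\Omega wV(\lambda u(t)). \tag{17}
$$

### 5.2 The relative energy inequality

We claim that for smooth $w(t,x)\ge0$ and a.e. $\tau$,
$$
\int w\,d\mathcal R_\tau\le\int_\Omega w(0)R(U^0)+\int_0^\tau\Big[\int\partial_tw\,d\mathcal R_t+C\int(w+|\nabla w|)\,d\mathcal N_t\Big]dt. \tag{18}
$$
For a general solution we claim this only for $w=w(t)$. For $p\le2$ and a locally conservative solution, we claim it for all $w$.

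The following relations hold weakly, including their initial terms:
$$
\partial_t(\mu-I(U_*))=\operatorname{div}\big(\langle\nu,S^Tv\rangle+\xi-S_*^Tv_*\big),
$$
$$
\begin{aligned}
\partial_t\big[v_*\cdot(\bar v-v_*)+S_*:(\bar F-F_*)\big]={}&\operatorname{div}\big[(\bar S-S_*)^Tv_*+S_*^T(\bar v-v_*)\big]\\
&+\big\langle\nu,\ \partial_tS_*:A-\nabla v_*:(S-S_*)\big\rangle,
\end{aligned}
$$
$$
\partial_t\langle\nu,\theta_*\beta(\psi)\rangle\ge\big\langle\nu,\ \partial_t\theta_*\,\beta(\psi)+r\beta'(\psi)(\theta_*/\theta-1)\big\rangle.
$$
The first is (S5) minus the energy identity for $U_*$. When $w=w(t)$ we need only its space-integrated form, which is (S3). The second follows from (S2) and $\partial_t\bar F=\nabla\bar v$, which admit Lipschitz test functions.

The third is (S4) with $b=\zeta\theta_*\beta(\eta-\eta_*)$ and $\zeta\ge0$. To justify this choice, mollify $\theta_*$ and $\eta_*$. Their time derivatives converge boundedly a.e., and $r\langle\nu,1/\theta\rangle\in L^1$, so dominated convergence applies.

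Subtracting the last two relations from the first gives
$$
\partial_t\mathcal R\le\operatorname{div}\big(\langle\nu,(S-S_*)^T(v-v_*)\rangle+\xi\big)+\langle\nu,\Pi\rangle,
$$
where
$$
\Pi=\nabla v_*:(S-S_*)-\partial_tS_*:A-\partial_t\theta_*\,\beta(\psi)-r\beta'(\psi)(\theta_*/\theta-1).
$$

We show that $\Pi\le CN$. Write $Z=(F,\eta)$, and note that $r=\theta_*\partial_t\eta_*$ is bounded. For $|Z-Z_*|\le a$, with $a>0$ small and fixed, $\Pi$ is $C^2$ in $Z$ with bounded derivatives. It vanishes at $Z_*$. Since $\nabla v_*=\partial_tF_*$ and $r/\theta_*=\partial_t\eta_*$, its linear part at $Z_*$ is
$$
\partial_tZ_*\cdot D^2e(Z_*)(Z-Z_*)-\partial_t\big(De(Z_*)\big)\cdot(Z-Z_*)=0.
$$
So $\Pi\le C|Z-Z_*|^2\le CN$ there.

For $|Z-Z_*|>a$, the term $-r\beta'\theta_*/\theta$ is nonpositive under (R1) and bounded under (R2). Hence, by (E) and (16),
$$
\Pi\le C(1+|S|+|F|)\le CI\le CN .
$$

If $p\le2$, then $|S|^2\le Ce$, and the same splitting gives $|S-S_*|\,|v-v_*|\le CN$. Together with $|\xi|\le C_1\gamma$, this proves (18).

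### 5.3 Conclusion

**(a)** Take $w=1$ and $\lambda=1$. The function $n(t)=\mathcal N_t(\Omega)$ is bounded by (16). Since $R(U^0)=0$, (17) and (18) give
$$
n(\tau)\le C\int_0^\tau n+C\int_\Omega V(u(\tau)).
$$
From $u(\tau)=\int_0^\tau(\bar v-v_*)$ we get $\|u(\tau)\|_2^2\le T\int_0^\tau n$.

If $p\le2$, then $V(u)\le|u|^2$. If $p>2$, then $V(u)\le C(|u|^2+|u|^p)$. In that case Ehrling's lemma, Jensen's inequality and the boundedness of $\|u\|_2$ give
$$
\|u\|_p^p\le\delta\|\nabla u\|_p^p+C_\delta\|u\|_2^p\le\delta n+C_\delta'\|u\|_2^2 .
$$
In both cases $n(\tau)\le C\int_0^\tau n$. So $n=0$, which proves (a).

**(b)** By Theorem 1 and (a), every subsequence of $U_h$ has a further subsequence that generates $\delta_{U_*}$ with $\gamma=0$. Along it, $U_h\to U_*$ in measure, and $I(U_h)$ is equi-integrable by (Y1). Vitali's theorem gives the strong convergence.

**(c)** Let $g$ be smooth, with $|\nabla g|\le1$ and $g\le R_0-\operatorname{dist}(\cdot,x_0)$. Take $w=\exp(\lambda(g-st))$. Inequality (17) holds for this weight, since the time factor is constant in $x$. Set
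$$
\rho(t)=\int w\,d\mathcal R_t,\qquad n(t)=\int w\,d\mathcal N_t,\qquad P(t)=\lambda^2\int_\Omega w\,|u(t)-u(0)|^2 .
$$
Below, $C'$ may depend on the data. No constant depends on $\lambda$ or $s$.

The functions $R(U^0)$ and $u(0)$ vanish on the ball, and $w\le1$ outside it. Thus $\int w(0)R(U^0)\le C'$ and $\int wV(\lambda u(0))\le C'\lambda^2$. Since $V(z)\le|z|^2$, (17) and (18) give
$$
\rho\ge c_1n-C_2P-C'\lambda^2,\qquad\rho(\tau)+s\lambda\int_0^\tau\rho\le C'+C\lambda\int_0^\tau n .
$$
Also $P(0)=0$. Since $\partial_tu=\bar v-v_*$, we have $P'+s\lambda P\le\lambda(P+n)$.

Therefore $G=\rho+(C_2+c_1)P$ satisfies
$$
G\ge c_1(n+P)-C'\lambda^2,\qquad G(\tau)+s\lambda\int_0^\tau G\le C'+C_3\lambda\int_0^\tau(n+P).
$$
Choose $s=(C_3+1)/c_1$. Inserting the first inequality in the second gives
$$
\int_0^Tn\le C'(2+sT)\lambda^2 .
$$
For $a>0$ we have $w\ge\exp(\lambda a)$ on $\{g-st\ge a\}$. Letting $\lambda\to\infty$ shows that $\mathcal N$ vanishes on $\{g>st\}$. Finally, let $g$ tend uniformly to $R_0-\operatorname{dist}(\cdot,x_0)$. ∎

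## 6. Proof of Theorem 3

By (Y1) and (4), for each fixed $\eta\in L^q$ with $\eta\ge0$,
$$
(v,y)\mapsto\int_\Omega I(v,\nabla y,\eta)\ \text{ is weakly sequentially lower semicontinuous on }L^2\times W^{1,p}. \tag{19}
$$

### Step 1. The energy of the barycentre

We show that, for any data, there is a solution that satisfies Theorem 1(b), (c) and
$$
\int_\Omega I(\bar U(t))\le\mathcal E(t)\quad\text{for a.e. }t. \tag{20}
$$

In case (ii) we use the scheme unchanged.

In case (i) we modify the thermal step. Put $\eta^j=\eta^{j-1}+\alpha_j$, where the *constant* $\alpha_j\ge0$ is chosen so that (9) holds after integration over $\Omega$. By $(\Theta)$, $e^{1/q}$ is Lipschitz in $\eta$. So $\int e(F^j,\eta^{j-1}+\alpha)$ is finite, continuous, strictly increasing and unbounded in $\alpha$, and $\alpha_j$ exists.

The total energy is still conserved, and (10) still holds. Hence $\sum\alpha_j\le C$. By $(\Theta)$, $\int D^j\le C\alpha_j$, so $\|D_h\|_{L^1(Q)}\le Ch$. Apart from (a), Section 4 used the pointwise form of (9) only to prove $D_h\to0$ and (15). For $r=0$, (15) just says $\partial_tH_h\ge0$. So the modified scheme also yields a solution satisfying Theorem 1(b), (c).

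In both cases $U_h(t)\rightharpoonup\bar U(t)$ for a.e. $t$:

- For $F_h$, this follows from $y_h(t)\to y(t)$.
- For $v_h$, it follows from $\|v_h(t)-v_h(t')\|_{\mathcal X^*}\le C(|t-t'|+h)$.
- For $\eta_h$, take $\zeta\ge0$ in a countable dense set. The monotone functions $t\mapsto\int\eta_h\zeta$ converge in distributions, and hence at every continuity point of their limit.

In case (ii), (20) follows by lower semicontinuity. In case (i), $\eta_h(t)-\bar\eta(t)$ is a spatial constant tending to $0$. By $(\Theta)$ we may replace $\eta_h(t)$ by $\bar\eta(t)$ in $\int I(U_h(t))$, with an error tending to $0$. Then (19) gives (20).

### Step 2. Generating sequences that can be joined

Restrict a solution from Step 1 to a time interval $[0,\tau]$. Since $p\ge2$, the maps $Y_h$ of Section 4.4 are equi-Lipschitz into $L^2$ and converge pointwise. So they converge to $y$ in $C([0,\tau];L^2)$.

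Choose Lipschitz cutoffs $0\le\chi_h(t)\le1$ that vanish at both endpoints, equal $1$ outside a set of vanishing length, and satisfy
$$
\|\chi_h'\|_\infty\|Y_h-y\|_{C([0,\tau];L^2)}\le1.
$$
Replace $Y_h$ by $y+\chi_h(Y_h-y)$. By (1), the new sequence has energy at most $M$ at a.e. time, where $M\ge\mathcal E(T)$ depends only on $e$ and $\mathcal E(T)$. It differs from the old sequence only on a set of times of vanishing length, so it still satisfies (S1).

Call a kinematic generating sequence *normalized* if its energy is at most $M$ at a.e. time and $y_k=y$ at both endpoints. Call a solution on $(0,\tau)\times\Omega$, with the given data, *good* if it satisfies (3) and (20) on $(0,\tau)$ and has a normalized generating sequence.

By Jensen's inequality, the left side of (3) is at most a constant times the same expression with $U^0$ in place of $\bar U$. So by Theorem 1(c), the solution of Step 1 is good on a short initial interval. We order good solutions by extension.

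### Step 3. A good solution on $(0,\tau)$ with $\tau<T$ can be extended

By the equations, $\bar v$ and $\bar F$ have weakly continuous representatives on $[0,\tau]$. By (S4), $\bar\eta$ is nondecreasing outside a null set of times. So it has a limit $\eta^-\in L^q$ as $t\uparrow\tau$.

For a.e. $t'<\tau$, (19), monotonicity and (20) give
$$
\int I(\bar v(\tau),\bar F(\tau),\bar\eta(t'))\le\operatorname*{ess\,liminf}_{t\uparrow\tau}\int I(\bar U(t))\le\mathcal E(\tau).
$$
By monotone convergence the same bound holds with $\eta^-$ in place of $\bar\eta(t')$. Hence there is a constant $\alpha\ge0$ such that $\eta^+=\eta^-+\alpha$ satisfies
$$
\int I(\bar v(\tau),\bar F(\tau),\eta^+)=\mathcal E(\tau).
$$

Apply Steps 1 and 2 from time $\tau$, with data $(y(\tau),\bar v(\tau),\eta^+)$. This gives a solution on some interval $(\tau,\tau')$ that satisfies (3) and (20). It has a normalized generating sequence with the same $M$.

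Join the two solutions. The normalized sequences match at $\tau$, so (S1) holds with a normalized sequence. Conditions (S2) and (S3) hold because $\bar v$ and the total energy match at $\tau$.

It remains to check (S4). Let $b$ be a test function on $[0,\tau']$. Use time cutoffs of $b$ in (S4) for the first piece. For a.e. $t<\tau$ this gives
$$
\int_\Omega b(0,x,\eta^0)+\int_0^t\!\!\int_\Omega\Big\langle\nu,\partial_tb+\frac r\theta\partial_\eta b\Big\rangle\le\int_\Omega\langle\nu_t,b(t,x,\cdot)\rangle\le\int_\Omega b(t,x,\eta^+).
$$
The last inequality uses concavity and monotonicity of $b$, together with $\bar\eta(t)\le\eta^+$. Let $t\uparrow\tau$ and add (S4) for the second piece. This proves (S4), so the joined solution is good.

### Step 4. Every chain has an upper bound

Let $\tau$ be the supremum of the lifespans in a nonempty chain. If it is attained, there is nothing to prove. Otherwise choose members with lifespans $\tau_i\uparrow\tau$ and take their union.

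The union satisfies (S2), (S3), (3) and (20). By (S4) with $b=\chi(t)\eta$, the integrals $\int_0^{\tau_i}\!\int_\Omega r\langle\nu,1/\theta\rangle$ are bounded by $\operatorname{ess\,sup}_t\int\bar\eta(t)\le C$. So the union also satisfies (S4).

Extend the normalized sequence of the $i$-th member to $(\tau_i,\tau)$ by $\bar U$. By (20) its energy remains at most $M$. The convergences in (S1) are determined by the $L^p$ norm of $y_k-y$ and by countably many integrals $\int\zeta f(U_k)$, where $\zeta$ is continuous and either $f\in C_0$ or $f=I$.

From the $i$-th sequence, choose an element for which this norm and the errors in the first $i$ integrals, all taken over $(0,\tau_i)\times\Omega$, are at most $1/i$. The remaining time interval contributes $O(\tau-\tau_i)$ to each fixed integral. The chosen elements therefore form a normalized generating sequence for the union. So the union is good, and it is an upper bound for the chain.

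By Zorn's lemma, the short-time good solution of Step 2 has a maximal good extension. By Step 3 its lifespan is $T$. It inherits the conclusions of Theorem 1(c) from its first piece. ∎
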